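# A short proof of the linearization of elasticity under pressure live loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mora and Riva derived linear elasticity as the Γ-limit of finite elasticity for a body under a small pressure live load, and proved strong convergence of almost minimizers. We give a short proof of their full result. One Lipschitz truncation reduces the pressure term to the classical formula for a shape derivative. Strong convergence follows by applying the rigidity estimate a second time, to the difference between the displacement and its limit. The proof treats pressures of either sign at once. It also covers merely continuous pressures, a case that Mora and Riva left open.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain with outer normal $\nu$ and $\int_\Omega x\,dx=0$. Fix $p\in(1,2]$. Let $X$ be the space of maps in $W^{1,p}(\Omega;\mathbb R^n)$ with zero mean, with norm $\|\cdot\|$, and let $X_2=X\cap H^1$. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm and set
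$$d(F)=\operatorname{dist}(F,SO(n)),\qquad g(t)=\min\{t^2,t^p\},\qquad e(u)=\operatorname{sym}\nabla u .$$

The stored energy is a Carathéodory function $W:\Omega\times\mathbb R^{n\times n}\to[0,\infty]$. For a.e. $x$ it satisfies the following, with constants and neighbourhoods independent of $x$.

- **(W1)** $W(x,F)=\infty$ if $\det F\le0$.
- **(W2)** $W(x,RF)=W(x,F)$ for $R\in SO(n)$.
- **(W3)** $W(x,I)=0$.
- **(W4)** $W(x,\cdot)$ is $C^2$ near $SO(n)$, with bounded second derivatives there.
- **(W5)** $W(x,F)\ge c\,g(d(F))$ for some $c>0$.

These are the hypotheses of Mora and Riva [9], whose function $g_p$ satisfies $g/2\le g_p\le g$. The pressure is a Borel function $\pi:\mathbb R^n\to\mathbb R$ with two properties.

- **(P1)** $\pi$ is continuous in a neighbourhood of $K=\{Rx: R\in SO(n),\ x\in\overline\Omega\}$.
- **(P2)** $\pi(\xi)\det F\ge-C\big(1+|\xi|^p+W(x,F)\big)$ for a.e. $x$, all $\xi\in\mathbb R^n$ and all $F$ with $\det F>0$.

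For $y\in X$ put
$$\mathcal W(y)=\int_\Omega W(x,\nabla y)\,dx,\qquad P(y)=\int_\Omega\pi(y)\det\nabla y\,dx,$$
$$E_\varepsilon(y)=\frac{\mathcal W(y)}{\varepsilon^2}+\frac{P(y)-P(\mathrm{id})}{\varepsilon}.$$
If $\mathcal W(y)<\infty$, then $P(y)\in(-\infty,\infty]$ is well defined by (W1) and (P2). If $\mathcal W(y)=\infty$, we set $E_\varepsilon(y)=\infty$. This is the functional $\varepsilon^{-2}\mathcal E_\varepsilon$ of [9].

For $R\in SO(n)$ let $J(R)=P(R\,\mathrm{id})-P(\mathrm{id})$. As in [9], we rotate the system so that $I$ minimizes the continuous function $J$. Thus $J\ge0$, and $\mathcal R=\{J=0\}$ is the set of *optimal rotations*. With $Q(x,H)=D^2_FW(x,I)[H,H]$, the limit energy is
$$E_0(u,R)=\mathcal Q(u)+L_R(u),$$
$$\mathcal Q(u)=\frac12\int_\Omega Q(x,e(u))\,dx,\qquad L_R(u)=\int_{\partial\Omega}\pi(Rx)\,u\cdot\nu\,d\mathcal H^{n-1}.$$

Throughout, $\varepsilon$ runs along an arbitrary sequence tending to $0$. We write $y_\varepsilon\to(u,R)$ if
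$$y_\varepsilon=R_\varepsilon(\mathrm{id}+\varepsilon u_\varepsilon),\qquad R_\varepsilon\to R\ \text{ in }SO(n),\qquad u_\varepsilon\rightharpoonup u\ \text{ in }X .$$

**Theorem.** *Assume (W1)–(W5), (P1) and (P2).*

**(a) Compactness.** *If $\sup_\varepsilon E_\varepsilon(y_\varepsilon)<\infty$, then along a subsequence $y_\varepsilon\to(u,R)\in X_2\times\mathcal R$. If another choice of rotations gives $y_\varepsilon\to(u',R')$, then $R'=R$ and $u'-u=Ax$ with $A$ skew-symmetric.*

**(b) Γ-convergence.** *Let $(u,R)\in X_2\times\mathcal R$. Whenever $y_\varepsilon\to(u,R)$, we have $\liminf E_\varepsilon(y_\varepsilon)\ge E_0(u,R)$. There is a sequence $y_\varepsilon\to(u,R)$ with $E_\varepsilon(y_\varepsilon)\to E_0(u,R)$.*

**(c) Almost minimizers.** *We have $\inf_XE_\varepsilon\to\min_{X_2\times\mathcal R}E_0$. If $E_\varepsilon(y_\varepsilon)\le\inf_X E_\varepsilon+o(1)$, then along a subsequence $y_\varepsilon\to(u,R)$, the pair $(u,R)$ minimizes $E_0$ on $X_2\times\mathcal R$, and $u_\varepsilon\to u$ strongly in $W^{1,p}$.*

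## 2. Previous results and what is new

Dal Maso, Negri and Percivale [4] first obtained linear elasticity as a Γ-limit. Agostiniani, Dal Maso and DeSimone [1] treated the weak coercivity (W5), including strong convergence. Maor and Mora [8] treated general pure traction problems with dead loads by means of optimal rotations. Conti, Dolzmann and Müller [3, §7.2] recently gave another proof of compactness and the lower bound, for quadratic growth and no load. Constant pressures on plates and shells are studied in [7, 6].

Mora and Riva proved (a)–(c) in Propositions 3.8, 3.10, 3.12, 4.3, 4.5 and Theorems 3.14, 4.6 of [9] (arXiv numbering). I know of no other proof. They assume that $\pi$ is **Lipschitz** near $K$ and that one of the following holds.

- **(A)** $\pi\ge0$.
- **(B)** For some $q\in[1,2]$, $W(x,F)\ge c\min\{|\det F-1|^2,|\det F-1|^q\}$. Moreover, $\pi^-$ is bounded if $q=1$, and $\pi^-(\xi)\le C(1+|\xi|^{p/q'})$ if $q>1$.

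Both cases imply (P2). This is trivial for (A). In case (B) we have $(\det F)^q\le C(1+W(x,F))$, which suffices if $q=1$. If $q>1$, use also Young's inequality $\pi^-\det F\le(\pi^-)^{q'}+(\det F)^q$. So the Theorem contains their result. It also settles, for continuous $\pi$, the question on less regular pressures raised in the introduction of [9].

The proof is simpler in two places.

1. **The pressure term.** For each of (A) and (B), the proof in [9] constructs a Lipschitz minorant of $\pi$, derives a priori estimates for $\det\nabla y_\varepsilon-1$, and passes to the limit term by term. The authors note that the limit is formally a shape derivative, but that the deformations are too rough for the usual argument. We show that the usual argument applies after changing the deformation on a set of measure $O(\varepsilon^p)=o(\varepsilon)$. The resulting inequality, Lemma 3, gives both compactness and the lower bound.

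2. **Strong convergence.** The proof in [9] adapts that of [1]. It uses two equi-integrability statements, the two-exponent rigidity theorem of [2], Vitali's theorem and Korn's inequality; see also [10] for this route. We use none of these. We apply the rigidity estimate already needed for compactness to $\mathrm{id}+\varepsilon(u_\varepsilon-u)$ (Lemma 5). I have not seen this step elsewhere.

The remaining ingredients are standard and are credited where they appear. No linearization theorem is quoted.

## 3. Tools

Besides textbook facts on Sobolev functions, we use two results from Friesecke, James and Müller [5]. Both already underlie the rigidity estimates quoted in [9].

**(R) Rigidity** [5, Theorem 3.1]. For each $z\in H^1(\Omega;\mathbb R^n)$ there is $R\in SO(n)$ with $\|\nabla z-R\|_2\le C\|d(\nabla z)\|_2$.

**(T) Lipschitz truncation** [5, Proposition A.1]. For each $w\in W^{1,p}(\Omega;\mathbb R^n)$ and $\lambda>0$ there is $v:\mathbb R^n\to\mathbb R^n$ with $\operatorname{Lip}v\le C\lambda$ and
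$$|\{x\in\Omega: v\ne w\}|\le C\lambda^{-p}\int_{\{|\nabla w|>\lambda\}}|\nabla w|^p\,dx .$$

The constants depend only on $\Omega$ and $p$. In [5] the map $v$ is defined on $\Omega$, with $|\nabla v|\le C\lambda$. Since $\Omega$ is a Lipschitz domain, $v$ extends to $\mathbb R^n$ as stated. Recall that $\nabla v=\nabla w$ a.e. on $\{v=w\}$.

The next lemma is a known consequence of (R) and (T); compare [1, Lemma 3.1] and [2]. We include the usual proof. Put
$$D(y)=\int_\Omega g(d(\nabla y))\,dx,$$
so that $D\le C\mathcal W$ by (W5).

**Lemma 1.** *For each $y\in X$ there are $R\in SO(n)$ and matrix fields $a,b$ with*
$$\nabla y-R=a+b,\qquad \|a\|_2^2+\|b\|_p^p\le CD(y).$$
*In particular, $\|\nabla y-R\|_p\le C\big(D(y)^{1/2}+D(y)^{1/p}\big)$.*

*Proof.* Let $z$ be the truncation of $y$ given by (T) with $\lambda=2\sqrt n$, and let $B=\{z\ne y\}$. If $|F|>\lambda$, then $d(F)\ge|F|/2\ge1$, so $|F|^p\le2^pg(d(F))$. Hence $|B|\le CD(y)$, and $b=\nabla y-\nabla z$ satisfies
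$$\|b\|_p^p\le C\int_B(1+|\nabla y|^p)\,dx\le C\big(|B|+D(y)\big).$$
Since $|\nabla z|\le C$, we also have $\|d(\nabla z)\|_2^2\le CD(z)\le C(|B|+D(y))$. Apply (R) to $z$ and put $a=\nabla z-R$. ∎

## 4. The pressure term

Let $V_\delta$ be the set of maps $v:\mathbb R^n\to\mathbb R^n$ with $|v|\le\delta$ and $\operatorname{Lip}v\le\delta$. By (P1) and a cutoff, there is $\delta_0\in(0,1]$ such that $\pi$ agrees with some $\tilde\pi\in C_c(\mathbb R^n)$ on the closed $\delta_0$-neighbourhood of $K$. The trace inequality gives, uniformly in $R$,
$$|L_R(w)|\le C\|w\|_{L^1(\partial\Omega)}\le C\|w\|_{W^{1,1}(\Omega)}. \tag{1}$$

We start with the classical computation of a shape derivative.

**Lemma 2.** *There is a function $\omega$ with $\omega(\delta)\to0$ as $\delta\to0$ such that, for $0<\delta\le\delta_0$, $v\in V_\delta$ and $R\in SO(n)$,*
$$\big|P(R(\mathrm{id}+v))-P(R\,\mathrm{id})-L_R(v)\big|\le\omega(\delta)\,\|v\|_{W^{1,1}(\Omega)}.$$

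*Proof.* First let $f\in C_c(\mathbb R^n)$ and $v\in V_\delta$ be smooth, and put $\Phi_t=\mathrm{id}+tv$. Piola's identity $\operatorname{div}\operatorname{cof}\nabla\Phi_t=0$ and the relation $F(\operatorname{cof}F)^T=(\det F)I$ give
$$\partial_t\big[f(\Phi_t)\det\nabla\Phi_t\big]=\operatorname{div}\big[f(\Phi_t)(\operatorname{cof}\nabla\Phi_t)^Tv\big].$$
Integrating over $\Omega\times(0,1)$, we get
$$\int_\Omega\big(f(\Phi_1)\det\nabla\Phi_1-f\big)\,dx=\int_0^1\!\!\int_{\partial\Omega}f(\Phi_t)\,v\cdot(\operatorname{cof}\nabla\Phi_t)\nu\,d\mathcal H^{n-1}dt .$$
Let $\omega_f$ be the modulus of continuity of $f$. Since $|\Phi_t-\mathrm{id}|\le\delta$ and $|\operatorname{cof}\nabla\Phi_t-I|\le C\delta$,
$$\Big|\int_\Omega\big(f(\Phi_1)\det\nabla\Phi_1-f\big)-\int_{\partial\Omega}f\,v\cdot\nu\Big|\le C\big(\omega_f(\delta)+\delta\sup|f|\big)\int_{\partial\Omega}|v| .$$

This inequality extends to all $f\in C_c(\mathbb R^n)$ and $v\in V_\delta$. Indeed, mollification preserves $V_\delta$ and increases neither $\omega_f$ nor $\sup|f|$. The mollifications of $f$ and $v$ converge uniformly, and those of $\nabla v$ converge boundedly a.e.

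Now take $f=\tilde\pi(R\,\cdot)$, for which $\omega_f$ and $\sup|f|$ do not depend on $R$, and use the trace inequality. ∎

Truncation turns this into a lower bound for all deformations.

**Lemma 3.** *Let $0<\delta\le\delta_0$, $R\in SO(n)$, $w\in X$ and $y=R(\mathrm{id}+w)$, with $\mathcal W(y)<\infty$. Then*
$$P(y)-P(R\,\mathrm{id})\ge L_R(w)-C\omega(\delta)\|w\|-C_\delta\big(\|w\|^p+\mathcal W(y)\big).$$
*The constants do not depend on $R$ or $w$, and $C$ does not depend on $\delta$.*

*Proof.* Apply (T) to $w$ with $\lambda$ a small multiple of $\delta$. Compose the result with the nearest-point projection onto the ball $\{|\xi|\le\delta\}$. This gives $v\in V_\delta$. By (T) and Chebyshev's inequality for $\{|w|>\delta\}$, the set $B=\{x\in\Omega:v\ne w\}$ satisfies
$$|B|\le C_\delta\|w\|^p .$$

Let $z=R(\mathrm{id}+v)$. The integrands of $P(y)$ and $P(z)$ agree a.e. outside $B$. On $B$, the first is bounded below by (P2) and the second is bounded. Hence
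$$P(y)-P(z)\ge-C\big(|B|+\|w\|^p+\mathcal W(y)\big).$$
Since $t\le1+t^p$ for $t\ge0$, we also have
$$\|w-v\|_{W^{1,1}(\Omega)}\le C\int_B(1+|w|+|\nabla w|)\,dx\le C\big(|B|+\|w\|^p\big).$$
Apply Lemma 2 to $P(z)$. Then replace $v$ by $w$ in $L_R(v)$ and $\|v\|_{W^{1,1}}$, using (1) and the last estimate. ∎

The load can now be absorbed into the elastic energy, as one does for dead loads.

**Lemma 4.** *There are $\varepsilon_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$, $y\in X$ and the rotation $R$ of Lemma 1,*
$$E_\varepsilon(y)\ge\frac{\mathcal W(y)}{2\varepsilon^2}+\frac{J(R)}\varepsilon-C .$$

*Proof.* We may assume $m=\mathcal W(y)<\infty$. By Lemma 1 and Poincaré's inequality, $w=R^Ty-\mathrm{id}\in X$ satisfies $\|w\|\le C(m^{1/2}+m^{1/p})$. Since $1/p$ and $p/2$ lie in $[\frac12,1]$, this gives $\|w\|+\|w\|^p\le C(m^{1/2}+m)$. By (1) and Lemma 3 with $\delta=\delta_0$,
$$E_\varepsilon(y)\ge\frac m{\varepsilon^2}+\frac{J(R)}\varepsilon-\frac{C}{\varepsilon}\big(m^{1/2}+m\big).$$
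Finally, $Cm^{1/2}/\varepsilon\le m/(4\varepsilon^2)+C^2$, and $Cm/\varepsilon\le m/(4\varepsilon^2)$ for $\varepsilon\le1/(4C)$. ∎

## 5. The elastic term

We recall the standard local facts, as in [4]. The tangent space of $SO(n)$ at $I$ consists of the skew-symmetric matrices, so
$$d(I+H)=|\operatorname{sym}H|+O(|H|^2). \tag{2}$$
The function $W(x,\cdot)$ is nonnegative and vanishes on $SO(n)$. Hence $D_FW(x,I)=0$, and $Q(x,\cdot)$ is nonnegative and vanishes on skew-symmetric matrices. Together with (W4), (W5) and (2), this gives
$$c|\operatorname{sym}H|^2\le Q(x,H)=Q(x,\operatorname{sym}H)\le C|\operatorname{sym}H|^2. \tag{3}$$
By Taylor's formula, (W4) and dominated convergence, for each fixed $M$,
$$r_\varepsilon(M):=\int_\Omega\sup_{|H|\le M}\Big|\varepsilon^{-2}W(x,I+\varepsilon H)-\tfrac12Q(x,H)\Big|\,dx\longrightarrow0. \tag{4}$$

The next lemma gives the lower bound and strong convergence together.

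**Lemma 5.** *Let $u_\varepsilon\rightharpoonup u$ in $X$, with $u\in X_2$ and $\mathcal W(\mathrm{id}+\varepsilon u_\varepsilon)\le C\varepsilon^2$. Then, for some $c>0$,*
$$\varepsilon^{-2}\mathcal W(\mathrm{id}+\varepsilon u_\varepsilon)\ge\mathcal Q(u)+c\|u_\varepsilon-u\|^2-o(1).$$

*Proof.* By (4), we can choose $M_\varepsilon\to\infty$ so slowly that $r_\varepsilon(M_\varepsilon)\to0$ and $\varepsilon M_\varepsilon^2\to0$. Put
$$v_\varepsilon=u_\varepsilon-u,\qquad G_\varepsilon=\{|\nabla u_\varepsilon|+|\nabla u|\le M_\varepsilon\},\qquad W_\varepsilon=\varepsilon^{-2}W(x,I+\varepsilon\nabla u_\varepsilon).$$
By Chebyshev's inequality, $|\Omega\setminus G_\varepsilon|\to0$.

*Step 1: expand the square.* By the choice of $M_\varepsilon$,
$$\int_{G_\varepsilon}W_\varepsilon\,dx=\frac12\int_{G_\varepsilon}Q\big(x,e(u)+e(v_\varepsilon)\big)\,dx+o(1).$$
By (3), $1_{G_\varepsilon}e(v_\varepsilon)$ is therefore bounded in $L^2$. It tends weakly to $0$ in $L^2$, because $e(v_\varepsilon)\rightharpoonup0$ in $L^p$ and $1_{G_\varepsilon}\varphi\to\varphi$ in $L^{p'}$ for every bounded $\varphi$. So the cross term in the square tends to $0$, and
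$$\int_\Omega W_\varepsilon\,dx=\mathcal Q(u)+\sigma_\varepsilon+o(1),\qquad \sigma_\varepsilon:=\frac12\int_{G_\varepsilon}Q(x,e(v_\varepsilon))\,dx+\int_{\Omega\setminus G_\varepsilon}W_\varepsilon\,dx .$$
In particular, $\sigma_\varepsilon$ is bounded. It remains to show that $\|v_\varepsilon\|^2\le C\sigma_\varepsilon+o(1)$.

*Step 2: apply rigidity to $\mathrm{id}+\varepsilon v_\varepsilon$.* On $G_\varepsilon$, (2) and (3) give
$$\varepsilon^{-2}g\big(d(I+\varepsilon\nabla v_\varepsilon)\big)\le CQ(x,e(v_\varepsilon))+C(\varepsilon M_\varepsilon^2)^2 .$$
Outside $G_\varepsilon$ we use $d(I+\varepsilon\nabla v_\varepsilon)\le d(I+\varepsilon\nabla u_\varepsilon)+\varepsilon|\nabla u|$ and
$$g(s+t)\le g(2\max\{s,t\})\le4g(s)+4t^2 .$$
With (W5), these give
$$\varepsilon^{-2}g\big(d(I+\varepsilon\nabla v_\varepsilon)\big)\le CW_\varepsilon+4|\nabla u|^2 .$$
Since $\int_{\Omega\setminus G_\varepsilon}|\nabla u|^2\to0$, integration yields
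$$\varepsilon^{-2}D(\mathrm{id}+\varepsilon v_\varepsilon)\le C\sigma_\varepsilon+o(1).$$

In particular, $D(\mathrm{id}+\varepsilon v_\varepsilon)\le1$ for small $\varepsilon$. Lemma 1 then gives rotations $S_\varepsilon$ with
$$\Big\|\nabla v_\varepsilon-\frac{S_\varepsilon-I}\varepsilon\Big\|_p^2\le C\sigma_\varepsilon+o(1).$$
Replacing the constant matrix $(S_\varepsilon-I)/\varepsilon$ by the mean of $\nabla v_\varepsilon$ at most doubles the norm. This mean tends to $0$, since $v_\varepsilon\rightharpoonup0$. Hence $\|\nabla v_\varepsilon\|_p^2\le C\sigma_\varepsilon+o(1)$, and Poincaré's inequality finishes the proof. ∎

## 6. Proof of the Theorem

**Compactness.** Let $E_\varepsilon(y_\varepsilon)\le C$. Take $R_\varepsilon,a_\varepsilon,b_\varepsilon$ from Lemma 1 and write $y_\varepsilon=R_\varepsilon(\mathrm{id}+\varepsilon u_\varepsilon)$. For small $\varepsilon$, Lemma 4 gives $\mathcal W(y_\varepsilon)\le C\varepsilon^2$ and $J(R_\varepsilon)\le C\varepsilon$. Thus
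$$R_\varepsilon\nabla u_\varepsilon=\frac{a_\varepsilon}\varepsilon+\frac{b_\varepsilon}\varepsilon,\qquad\Big\|\frac{a_\varepsilon}\varepsilon\Big\|_2\le C,\qquad\Big\|\frac{b_\varepsilon}\varepsilon\Big\|_p\le C\varepsilon^{2/p-1}.$$
So $u_\varepsilon$ is bounded in $X$, and along a subsequence $y_\varepsilon\to(u,R)$ with $J(R)=0$. If $p=2$, then $u\in X_2$ already. If $p<2$, then $b_\varepsilon/\varepsilon\to0$ in $L^p$, so $\nabla u\in L^2$ and again $u\in X_2$.

Suppose that also $y_\varepsilon=R'_\varepsilon(\mathrm{id}+\varepsilon u'_\varepsilon)\to(u',R')$. Write $(R'_\varepsilon)^TR_\varepsilon=I+\varepsilon A_\varepsilon$. Then
$$u'_\varepsilon=(R'_\varepsilon)^TR_\varepsilon u_\varepsilon+A_\varepsilon x,$$
so $A_\varepsilon$ is bounded and $R'=R$. Orthogonality gives $A_\varepsilon+A_\varepsilon^T=-\varepsilon A_\varepsilon^TA_\varepsilon\to0$. Hence $u'-u=Ax$ with $A$ skew-symmetric. This proves (a).

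**Lower bound.** Let $y_\varepsilon\to(u,R)\in X_2\times\mathcal R$. To prove the liminf inequality, we may pass to a subsequence and assume $E_\varepsilon(y_\varepsilon)\le C$. Then $\mathcal W(y_\varepsilon)\le C\varepsilon^2$ by Lemma 4. Lemma 3 with $w=\varepsilon u_\varepsilon$ gives
$$\frac{P(y_\varepsilon)-P(R_\varepsilon\,\mathrm{id})}\varepsilon\ge L_{R_\varepsilon}(u_\varepsilon)-C\omega(\delta)-C_\delta(\varepsilon^{p-1}+\varepsilon).$$
Here $L_{R_\varepsilon}(u_\varepsilon)\to L_R(u)$, because $\pi(R_\varepsilon\,\cdot)\to\pi(R\,\cdot)$ uniformly on $\partial\Omega$ and the traces converge weakly. Letting $\varepsilon\to0$ and then $\delta\to0$, we see that the left side has lower limit at least $L_R(u)$. By (W2) and Lemma 5,
$$E_\varepsilon(y_\varepsilon)\ge E_0(u,R)+\frac{J(R_\varepsilon)}\varepsilon+c\|u_\varepsilon-u\|^2-o(1). \tag{5}$$
Since $J\ge0$, the liminf inequality follows.

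**Recovery sequence.** We claim that for each $u\in X_2$ there are $u_\varepsilon\in X_2$ with $u_\varepsilon\to u$ in $H^1$ and
$$E_\varepsilon\big(S(\mathrm{id}+\varepsilon u_\varepsilon)\big)=E_0(u,S)+\frac{J(S)}\varepsilon+o(1)\quad\text{uniformly in }S\in SO(n). \tag{6}$$
If $u$ is the restriction of a bounded Lipschitz map on $\mathbb R^n$, take $u_\varepsilon=u$. Then $\varepsilon u\in V_{C\varepsilon}$, and (6) follows from (W2), (4) and Lemma 2.

Such maps are dense in $X_2$ for the $H^1$ norm, and $E_0(\cdot,S)$ is $H^1$-continuous, uniformly in $S$. A diagonal argument proves the claim. Taking $S=R\in\mathcal R$ in (6) completes (b).

**Almost minimizers.** By Lemma 4, $-C\le\inf E_\varepsilon\le E_\varepsilon(\mathrm{id})=0$ for small $\varepsilon$. So almost minimizers exist. By (a), any sequence of them has a subsequence $y_\varepsilon\to(u,R)\in X_2\times\mathcal R$. For every $(u',R')\in X_2\times\mathcal R$, (5) and (6) give
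$$E_0(u,R)+\frac{J(R_\varepsilon)}\varepsilon+c\|u_\varepsilon-u\|^2\le\inf E_\varepsilon+o(1)\le E_0(u',R')+o(1).$$
Hence $(u,R)$ minimizes $E_0$. The choice $(u',R')=(u,R)$ shows that
$$\|u_\varepsilon-u\|\to0,\qquad J(R_\varepsilon)=o(\varepsilon),\qquad\inf E_\varepsilon\to\min E_0 .$$
The argument applies to every subsequence, so the infima converge along the whole sequence. This proves (c). ∎

**Remark.** The diagonal argument can be arranged so that $\operatorname{Lip}(\varepsilon u_\varepsilon)<1$, which makes the recovery maps injective. As in [9], the Theorem therefore remains true if deformations are required to be injective a.e.

## 7. The refined Γ-limit

Formulas (5) and (6) also give the refinement in [9, Theorem 5.2]. Suppose that $\pi$ is $C^2$ near $K$, so that $J$ is $C^2$. For skew-symmetric $A$, the divergence theorem gives $\frac d{dt}J(Re^{tA})=L_{Re^{tA}}(Ax)$. Hence
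$$\mathcal F(R,A):=\frac{d^2}{dt^2}\Big|_{t=0}J(Re^{tA})=\int_{\partial\Omega}\big(\nabla\pi(Rx)\cdot RAx\big)\,Ax\cdot\nu\,d\mathcal H^{n-1}.$$
This is nonnegative for $R\in\mathcal R$.

Write $y_\varepsilon\to(u,R,A)$ if $y_\varepsilon\to(u,R)$ and $R_\varepsilon=S_\varepsilon e^{A_\varepsilon}$, where $S_\varepsilon\in\mathcal R$, $A_\varepsilon$ is skew-symmetric, and
$$A_\varepsilon\to0,\qquad A_\varepsilon/t_\varepsilon\to A,\qquad t_\varepsilon:=\max\{|A_\varepsilon|,\sqrt\varepsilon\}.$$
Necessarily $|A|\le1$.

**Corollary.** *Compactness, Γ-convergence and convergence of almost minimizers hold for this convergence, with limit energy $E_0(u,R)+\frac12\mathcal F(R,A)$, $|A|\le1$. Limits of almost minimizers satisfy $\mathcal F(R,A)=0$.*

*Proof.* For compactness, let $S_\varepsilon$ be a point of $\mathcal R$ nearest to $R_\varepsilon$, put $A_\varepsilon=\log(S_\varepsilon^TR_\varepsilon)\to0$, and pass to a subsequence.

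Now let $y_\varepsilon\to(u,R,A)$. Both $J$ and its differential vanish at $S_\varepsilon$, and $S_\varepsilon\to R$. Taylor's formula therefore gives
$$J(R_\varepsilon)/t_\varepsilon^2\to\tfrac12\mathcal F(R,A).$$
Since $J\ge0$ and $t_\varepsilon^2\ge\varepsilon$, the lower bound follows from (5). For the recovery sequence, use (6) with $S=Re^{\sqrt\varepsilon A}$, for which $t_\varepsilon^2=\varepsilon$.

For almost minimizers we showed that $J(R_\varepsilon)=o(\varepsilon)$, so $\mathcal F(R,A)=0$. By (c) and $\mathcal F\ge0$, the triple $(u,R,A)$ minimizes $E_0+\frac12\mathcal F$, and the minimum equals $\min E_0$. ∎

## References

[1] V. Agostiniani, G. Dal Maso, A. DeSimone, *Linear elasticity obtained from finite elasticity by Γ-convergence under weak coerciveness conditions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 715–735.

[2] S. Conti, G. Dolzmann, S. Müller, *Korn's second inequality and geometric rigidity with mixed growth conditions*, Calc. Var. Partial Differential Equations 50 (2014), 437–454.

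[3] S. Conti, G. Dolzmann, S. Müller, *Uniform $W^{2,m}$ approximation of almost isometric maps*, arXiv:2609.37249.

[4] G. Dal Maso, M. Negri, D. Percivale, *Linearized elasticity as Γ-limit of finite elasticity*, Set-Valued Anal. 10 (2002), 165–183.

[5] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[6] T. H. Giang, F. Riva, *Von Kármán theories for thin elastic shells subject to pressure*, arXiv:2610.06048.

[7] M. Kružík, F. Riva, *The effects of pressure loads in the dimension reduction of elasticity models*, arXiv:2504.15864.

[8] C. Maor, M. G. Mora, *Reference configurations versus optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces*, J. Nonlinear Sci. 31 (2021); arXiv:2008.12023.

[9] M. G. Mora, F. Riva, *Pressure live loads and the variational derivation of linear elasticity*, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1929–1964; arXiv:2203.04078.

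[10] S. Neukamm, K. Richter, *Linearization and homogenization of nonlinear elasticity close to stress-free joints*, arXiv:2406.04831.
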